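\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Convex neighborhoods for Lipschitz sprays\\ without an inverse function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Minguzzi's theorem on locally Lipschitz sprays over $C^{2,1}$ manifolds: the exponential map is strongly differentiable on the zero section, it is a Lipeomorphism from a neighborhood of that section to a neighborhood of the diagonal, and all small coordinate balls are reversible strictly convex normal. The proof works with the two-point boundary value problem. One contraction produces the connecting geodesics. One inequality for the difference of two geodesics gives their uniqueness, the Lipschitz bounds in both directions and the strong differentiability. As a complement, Gauss' Lemma and the $C^{1,1}$ regularity of the squared distance are obtained from a first order expansion of the action.
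\end{abstract}

{\small\tableofcontents}

\section{Introduction and results}

Throughout, $M$ is a connected, Hausdorff, paracompact manifold of dimension $n$ and class $C^{2,1}$, with tangent bundle $\pi\colon TM\to M$. A {\em locally Lipschitz spray} on $M$ is a second order equation which in every chart takes the form
\begin{equation}\label{spray}
\ddot x=H(x,\dot x),\qquad H(x,sv)=s^2H(x,v)\quad\text{for } s>0,
\end{equation}
with $H$ locally Lipschitz in $(x,v)$. Lipschitz connections correspond to $H^\mu=-\Gamma^\mu_{\alpha\beta}(x)v^\alpha v^\beta$. We do not assume that $H$ is even in $v$, and we call $\tilde H(x,v)=H(x,-v)$ the {\em reverse spray}.

The solutions of Eq.\ (\ref{spray}) are the {\em geodesics}. Homogeneity forces $H(x,0)=0$, so constant curves are solutions, and we count them among the geodesics. An increasing affine change of parameter takes geodesics to geodesics. Uniqueness of a connecting geodesic is always meant up to such changes, so it suffices to consider the parameter interval $[0,1]$.

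\subsection{Example: Pseudo-Finsler metrics}\label{finsler}

This example is needed only for Theorem \ref{gauss}. As in \cite{minguzzi}, a {\em pseudo-Finsler metric} assigns to each non-zero $v\in T_xM$ a non-degenerate symmetric bilinear form $g_v$ on $T_xM$, of class $C^{1,1}$ in $(x,v)$, such that $g_{sv}=g_v$ for $s>0$ and $(\p g_{\mu\nu}/\p v^\alpha)v^\nu=0$. Any $C^{1,1}$ pseudo-Riemannian metric qualifies. The Lagrangian $L(v)=\frac12 g_v(v,v)$, $L(0)=0$, has partial differentials
\[
\p_vL=g_v(v,\cdot),\qquad \p_xL=\tfrac12(\p_xg)_v(v,v).
\]
They are locally Lipschitz for $v\neq0$ and positively homogeneous of degrees one and two. Hence their extensions by zero are locally Lipschitz, and $L$ is $C^{1,1}$ on all of $TM$. The Euler-Lagrange equation $\frac{\dd}{\dd t}\p_vL=\p_xL$, solved for the acceleration, is a locally Lipschitz spray. By homogeneity the conserved energy $\p_vL\cdot v-L$ equals $L$, so $L$ is constant along geodesics.

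\subsection{The exponential map and convex neighborhoods}

Denote by $\gamma_v$ the maximal geodesic with initial velocity $v\in TM$, and by $\Omega$ the set of those $v$ for which $\gamma_v$ is defined on $[0,1]$. Put $\Omega_p=\Omega\cap T_pM$. The exponential map and its pointed version are
\[
\exp\colon\Omega\to M\times M,\quad v\mapsto(\pi(v),\gamma_v(1)),\qquad\quad
\exp_p\colon\Omega_p\to M,\quad v\mapsto\gamma_v(1).
\]
We also set $\widetilde{\exp}\,v=(\pi(v),\gamma_v(-1))$ wherever this makes sense. This is the exponential map of the reverse spray evaluated at $-v$.

A set of vectors is {\em star-shaped} if it contains $sv$, $0\le s\le1$, whenever it contains $v$. A {\em Lipeomorphism} is a locally Lipschitz bijection with locally Lipschitz inverse.

\begin{definition}
A map $f$ is {\em strongly differentiable} at a point, with differential the linear map $\Lambda$, if for each $\eta>0$ the point has a neighborhood on which $f-\Lambda$ is $\eta$-Lipschitz. On manifolds this is understood in charts.
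\end{definition}

\begin{definition}
An open set $N\ni p$ is a {\em normal} neighborhood of $p$ if $\exp_p$ restricts to a Lipeomorphism from an open star-shaped set $N_p\subset\Omega_p$ onto $N$. An open set $C$ is {\em convex normal} if it is a normal neighborhood of all its points. It is {\em strictly convex normal} if, in addition, for any distinct $a,b\in\bar C$ there is exactly one geodesic from $a$ to $b$ that lies in $C$ except possibly for its endpoints. It is {\em reversible} if it has the same property for the reverse spray.
\end{definition}

The following two statements form the main result of Minguzzi's paper \cite[Theorems 3 and 4]{minguzzi}.

\begin{theorem}\label{expthm}
Consider a locally Lipschitz spray on a $C^{2,1}$ manifold $M$.
\begin{itemize}
\item[$(\exp)$] The domain $\Omega$ is open, and $\exp$ is locally Lipschitz on $\Omega$ and strongly differentiable at every point of the zero section. It restricts to a Lipeomorphism from an open star-shaped neighborhood of the zero section onto an open neighborhood of the diagonal of $M\times M$.
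\item[$(\exp_p)$] For each $p\in M$ the domain $\Omega_p$ is open in $T_pM$, and $\exp_p$ is locally Lipschitz on $\Omega_p$ and strongly differentiable at the origin. It restricts to a Lipeomorphism from an open star-shaped subset of $\Omega_p$ onto an open neighborhood of $p$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{convthm}
Under the same assumptions, let $p\in M$ and take any chart around $p$. For every sufficiently small $\delta>0$ the Euclidean coordinate ball $C=B(p,\delta)$ is reversible strictly convex normal, and each of the maps $\exp$ and $\widetilde{\exp}$ restricts to a Lipeomorphism from an open star-shaped subset of $TC$ onto $C\times C$. In particular, every neighborhood of $p$ contains such a set $C$.
\end{theorem}

The subject begins with Whitehead \cite{whitehead32,whitehead33}, who obtained convex regions for Lipschitz connections and sprays from Picard's theorem on two-point boundary value problems \cite[Chap.\ XII, Sect.\ 4]{hartman}. Combined with invariance of domain, his result shows that $\exp_p$ is a homeomorphism near the origin.

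That the inverse is Lipschitz was shown in 2013, in two ways; see \cite{survey} for the role of this fact in low regularity geometry. Kunzinger, Steinbauer and Stojkovi\'c \cite{kss} treat $C^{1,1}$ pseudo-Riemannian metrics. They mollify the metric, estimate the Jacobi fields of the approximations uniformly, and obtain injectivity from a covering argument. Minguzzi \cite{minguzzi} treats all sprays. He proves strong differentiability by a series of inductive estimates on the Picard-Lindel\"of iterates of the initial value problem, applies Leach's inverse function theorem \cite{leach}, and reaches a neighborhood of the whole zero section by induction over a compact exhaustion. He also remarks that a Lipschitz inverse does not appear easy to extract from Whitehead's approach.

We show that the boundary value problem does lead to the full result, and by a shorter route. Consider two geodesics $[0,1]\to\bar B(p,\delta)$, and let $\Delta a$, $\Delta b$, $\Delta v$ be the differences of their initial points, final points and initial velocities. A few lines of calculus give, with $K$ independent of $\delta$,
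\begin{equation}\label{key}
|\Delta b-\Delta a-\Delta v|\le 8K\delta\,\big(|\Delta a|+\min\{|\Delta v|,\,|\Delta b-\Delta a|\}\big).
\end{equation}
With the first entry of the minimum this is the strong differentiability of $\exp$. With the second it says that $\exp$ is injective with Lipschitz inverse. Surjectivity onto the square of the ball comes from one contraction. No iterates have to be estimated, and no use is made of an inverse function theorem, invariance of domain or regularization. Moreover, (\ref{key}) holds for {\em all} geodesics in the ball. We can therefore take as domain of $\exp$ the set of all their initial velocities. This set is star-shaped by its definition, and such sets are easily glued along the zero section.

The tools are classical. The contraction is Picard's method, with the acceleration as the unknown, and the estimate behind (\ref{key}) is the usual uniqueness estimate for that method, applied to solutions with different endpoints. The convexity of $|x|^2$ along geodesics goes back to Whitehead. The gluing uses the standard device behind convex coverings, cf.\ \cite[Chap.\ 5]{oneill}. Our contribution is the observation that, arranged in this way, these tools suffice for all of Theorems \ref{expthm} and \ref{convthm}.

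\subsection{Gauss' Lemma}

The version of Gauss' Lemma in \cite[Theorem 5]{minguzzi} also admits a short proof. We include it, although Theorems \ref{expthm} and \ref{convthm} do not depend on it.

\begin{theorem}\label{gauss}
Let $g$ be a pseudo-Finsler metric as in Sect.\ \ref{finsler}, and let $N=\exp_p(N_p)$ be a normal neighborhood of $p$. For $q=\exp_pv$, $v\in N_p$, set $D^2_p(q)=2L(v)$ and $P(q)=\dot\gamma_v(1)$. Then $D_p^2$ is $C^{1,1}$ on $N$ and
\begin{equation}\label{dD}
\dd D_p^2=2g_P(P,\cdot),
\end{equation}
where the right-hand side is zero at $p$. Thus the radial geodesics are orthogonal to the level sets of $D^2_p$. For $t>0$ the flow of $P$ at time $-t$ is a Lipeomorphism from $(D_p^2)^{-1}(s)$ onto its image in $(D_p^2)^{-1}(se^{-2t})$. Finally, if $\exp_p$ has a differential $J$ at $v\in N_p\setminus\{0\}$, as it does almost everywhere, then $g_{Jv}(Jv,Jw)=g_v(v,w)$ for all $w\in T_pM$.
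\end{theorem}

The proof in \cite{minguzzi} differentiates a Lipschitz variation through geodesics, and has to justify almost everywhere the exchange of mixed derivatives. So does the proof for pseudo-Riemannian metrics in the corrected arXiv version of \cite{kssv}. We instead subtract the actions of two geodesics, as in the classical computation of the differential of Hamilton's principal function. No mixed derivatives occur.

\subsection{Some preliminary facts}\label{prelim}

Besides Banach's contraction principle, we use the basic theorem on Lipschitz ODEs: {\em a locally Lipschitz vector field has unique maximal integral curves, and its flow is defined on an open set and is locally Lipschitz there} (see e.g.\ \cite[Chap.\ II]{hartman}, \cite[Chap.\ IV]{lang}). In a chart this is the Picard-Lindel\"of theorem with Gronwall's inequality, and along a compact piece of orbit one composes finitely many local flows.

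Applied to $(t,v)\mapsto\dot\gamma_v(t)$, it shows that $\Omega$ and $\Omega_p$ are open and that $\exp$ and $\exp_p$ are locally Lipschitz. For an open set $A\subset M$ define
\[
\Omega(A)=\{v\in\Omega:\ \gamma_v([0,1])\subset A\}\subset TA .
\]
This set contains the zero vectors over $A$. It is open because the flow is continuous and $[0,1]$ is compact, and it is star-shaped because $\gamma_{sv}(t)=\gamma_v(st)$ for $s\ge0$.

We write $|\cdot|$ for the Euclidean norm, and give $\R^n\times\R^n$ the norm $\max\{|x|,|v|\}$. For curves $z\colon[0,1]\to\R^n$ we put $\|z\|=\max_t|z(t)|$ and $\|z\|_{C^1}=\max\{\|z\|,\|\dot z\|\}$. If $z$ is $C^2$ and $w$ is either $\dot z(0)$ or $z(1)-z(0)$, then
\begin{equation}\label{calc}
\|\dot z-w\|\le\|\ddot z\|,\qquad\quad \|z\|_{C^1}\le|z(0)|+|w|+\|\ddot z\| .
\end{equation}
Indeed, two values of $\dot z$ differ by at most $\|\ddot z\|$, and $w$ is either a value of $\dot z$ or its mean. The second inequality follows from the first and from $\|z\|\le|z(0)|+\|\dot z\|$.

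\section{Proofs I: A boundary value analysis}

Fix a chart around $p$, translated so that $p=0$. Choose $0<r\le1$ such that the closed ball $\{|x|\le r\}$ lies in the chart, and let $K>0$ be a Lipschitz constant for $H$ on the compact set $\{|x|\le r,\ |v|\le1\}$. Since $H(x,0)=0$, we have $|H|\le K$ on this set, and homogeneity gives
\begin{equation}\label{quad}
|H(x,v)|\le K|v|^2\qquad\text{for } |x|\le r,\ v\in\R^n .
\end{equation}
Take any $\delta$ with
\begin{equation}\label{delta}
0<\delta\le\min\Big\{\frac r4,\frac1{16K}\Big\},
\end{equation}
and set
\[
C=B(0,\delta),\qquad Q=\{(x,v):|x|\le4\delta,\ |v|\le4\delta\},\qquad \epsilon=4K\delta\le\tfrac14 .
\]
Then
\begin{equation}\label{small}
|H|\le\delta\ \text{ on }Q,\qquad\quad H\text{ is $\epsilon$-Lipschitz on }Q .
\end{equation}
The first claim follows from (\ref{quad}), as $16K\delta^2\le\delta$. For the second, write $H(x,v)=s^2H(x,v/s)$ with $s=4\delta\le1$. On $Q$ the right-hand side has Lipschitz constant at most $s^2K/s=\epsilon$.

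\subsection{Existence of connecting geodesics}

\begin{lemma}\label{exist}
For any $a,b\in\bar C$ there is a geodesic $x\colon[0,1]\to\bar C$ from $a$ to $b$, and if $a\ne b$ then $x(t)\in C$ for $0<t<1$.
\end{lemma}

\begin{proof}
Let $X$ be the complete metric space of continuous maps $u\colon[0,1]\to\R^n$ with $\|u\|\le\delta$. For $u\in X$ let $x_u$ be the unique curve in $\R^n$ with
\[
\ddot x_u=u,\qquad x_u(0)=a,\qquad x_u(1)=b .
\]
By (\ref{calc}), $\|x_u\|_{C^1}\le|a|+|b-a|+\|u\|\le4\delta$, so $(x_u,\dot x_u)$ takes values in $Q$. By (\ref{small}), $Tu=H(x_u,\dot x_u)$ defines a map $T\colon X\to X$. For $u,u'\in X$ the curve $x_u-x_{u'}$ vanishes at both ends, so (\ref{small}) and (\ref{calc}) give
\[
\|Tu-Tu'\|\le\epsilon\|x_u-x_{u'}\|_{C^1}\le\epsilon\|u-u'\| .
\]
Hence $T$ has a fixed point $u$, and $x=x_u$ is a geodesic from $a$ to $b$ with $\|x\|\le4\delta$. By (\ref{quad}),
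\begin{equation}\label{convex}
\frac12\frac{\dd^2}{\dd t^2}|x|^2=|\dot x|^2+x\cdot H(x,\dot x)\ge(1-\epsilon)|\dot x|^2 .
\end{equation}
Thus $|x|^2$ is convex. It is at most $\delta^2$ at the endpoints, hence everywhere. If it equals $\delta^2$ at an interior time then it is constant, so $\dot x\equiv0$ by (\ref{convex}) and $a=b$.
\end{proof}

\subsection{The difference of two geodesics}

\begin{lemma}\label{diff}
Any two geodesics $[0,1]\to\bar C$ satisfy (\ref{key}). If they have the same initial point and the same final point, they coincide.
\end{lemma}

\begin{proof}
We first check that for every geodesic $x\colon[0,1]\to\bar C$ the curve $(x,\dot x)$ stays in $Q$. For $s\in[0,1]$ the curve $y_s(t)=x(st)$ is again a geodesic $[0,1]\to\bar C$. The number $\|\dot y_s\|$ depends continuously on $s$ and vanishes for $s=0$. It never equals $4\delta$, for then (\ref{calc}) and (\ref{small}) would give
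\[
4\delta=\|\dot y_s\|\le|y_s(1)-y_s(0)|+\|\ddot y_s\|\le2\delta+\delta .
\]
Therefore $\|\dot x\|=\|\dot y_1\|<4\delta$.

Now let $z$ be the difference of the two geodesics, so that $z(0)=\Delta a$, $z(1)=\Delta b$ and $\dot z(0)=\Delta v$. Let $w$ be either $\Delta v$ or $\Delta b-\Delta a$. By (\ref{small}) and (\ref{calc}),
\[
\|\ddot z\|\le\epsilon\|z\|_{C^1}\le\epsilon\,(|\Delta a|+|w|+\|\ddot z\|).
\]
Since $\epsilon\le\frac14$, the last term can be absorbed into the left-hand side. With the first inequality of (\ref{calc}) we obtain
\[
|\Delta b-\Delta a-\Delta v|\le\|\ddot z\|\le2\epsilon\,(|\Delta a|+|w|),
\]
which is (\ref{key}). If $\Delta a=\Delta b=0$, the choice $w=\Delta b-\Delta a$ gives $\ddot z=0$, and so $z=0$.
\end{proof}

\subsection{Convex neighborhoods (Theorem \ref{convthm})}

By the two lemmas, for any $a,b\in\bar C$ there is exactly one geodesic $[0,1]\to\bar C$ from $a$ to $b$. It is constant if $a=b$, and otherwise it lies in $C$ for $0<t<1$. In particular, for $a,b\in C$ it lies entirely in $C$. Hence
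\[
\exp\colon\Omega(C)\to C\times C,\qquad(a,v)\mapsto(a,b),
\]
is a bijection. Its domain is an open star-shaped subset of $TC$ by Sect.\ \ref{prelim}. As $8K\delta\le\frac12$, the two choices in (\ref{key}) give
\[
|\Delta b|\le2(|\Delta a|+|\Delta v|),\qquad\quad|\Delta v|\le2(|\Delta a|+|\Delta b|),
\]
so this bijection and its inverse are Lipschitz. Fixing the base point $a\in C$, we find that $\exp_a$ is a Lipeomorphism from the open star-shaped set $\Omega(C)\cap T_aM$ onto $C$. Thus $C$ is strictly convex normal.

The reverse spray admits the same constants $r$ and $K$, so all of this holds for it on the same ball. Composing its exponential map with $v\mapsto-v$ gives the claim about $\widetilde{\exp}$. Theorem \ref{convthm} therefore holds for every $\delta$ satisfying (\ref{delta}). \qed

\subsection{Strong differentiability and the Lipeomorphism (Theorem \ref{expthm})}

Openness of the domains and the local Lipschitz property were noted in Sect.\ \ref{prelim}.

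Let $\Lambda(a,v)=(a,a+v)$. By (\ref{key}), the map $\exp-\Lambda$, which sends $(a,v)$ to $(0,b-a-v)$, is $16K\delta$-Lipschitz on the neighborhood $\Omega(C)$ of $0_p$. Since $\delta$ can be taken arbitrarily small with $K$ fixed, $\exp$ is strongly differentiable at $0_p$ with differential $\Lambda$. Setting $a=0$ shows that $\exp_p$ is strongly differentiable at the origin, with differential the identity. The last claim of $(\exp_p)$ is contained in Theorem \ref{convthm}.

It remains to construct the neighborhood of the whole zero section. Being a paracompact Hausdorff manifold, $M$ carries a distance $d$ that induces its topology. For each $p$ choose a set $C_p\ni p$ such that $\exp\colon\Omega(C_p)\to C_p\times C_p$ is a Lipeomorphism, as above, and choose $\rho_p>0$ with $B_d(p,3\rho_p)\subset C_p$. Put
\[
A_p=B_d(p,\rho_p),\qquad\quad E=\bigcup_{p\in M}\Omega(A_p).
\]
The set $E$ is open and star-shaped, and it contains the zero section. Each $\Omega(A_p)$ is an open subset of $\Omega(C_p)$, so $\exp$ is a Lipeomorphism from it onto an open subset of $M\times M$. Hence $\exp(E)$ is an open neighborhood of the diagonal, and only injectivity on $E$ needs to be checked.

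Suppose that $v\in\Omega(A_p)$ and $v'\in\Omega(A_q)$ have the same image, where, say, $\rho_q\le\rho_p$. Their common base point lies in $A_p\cap A_q$, so $A_q\subset B_d(p,3\rho_p)\subset C_p$. Then both vectors belong to $\Omega(C_p)$, on which $\exp$ is injective, and so $v=v'$. \qed

\section{Proofs II: Pseudo-Finsler sprays}

\subsection{Gauss' Lemma (Theorem \ref{gauss})}

Fix $q\in N$ and let $q'\to q$. Let $x,y\colon[0,1]\to N$ be the geodesics from $p$ to $q$ and to $q'$ with initial velocities in $N_p$. Since $L$ is constant along geodesics,
\[
\tfrac12D_p^2(q')-\tfrac12D_p^2(q)=\int_0^1[L(y,\dot y)-L(x,\dot x)]\,\dd t .
\]
Divide $[0,1]$ into finitely many intervals $[t_{i-1},t_i]$, each mapped by $x$ into a chart, and let $h=|q'-q|$ in the last chart. The map $\exp_p^{-1}$ and the geodesic flow are locally Lipschitz. Hence, for small $h$, the curve $y$ maps each interval into the same chart as $x$, and there $z=y-x$ and $\dot z$ are $O(h)$, uniformly in $t$. As $L$ is $C^1$ and $x$ solves the Euler-Lagrange equation,
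\begin{align*}
\int_{t_{i-1}}^{t_i}[L(y,\dot y)-L(x,\dot x)]\,\dd t
&=\int_{t_{i-1}}^{t_i}[\p_xL\cdot z+\p_vL\cdot\dot z]\,\dd t+o(h)\\
&=\big[\p_vL\cdot z\big]_{t_{i-1}}^{t_i}+o(h),
\end{align*}
where the differentials of $L$ are evaluated at $(x,\dot x)$. Under a change of chart $\p_vL$ transforms as a covector, and $z$ as a vector up to $o(h)$. When we sum over $i$, the terms at the interior division points therefore cancel up to $o(h)$. Since $z(0)=0$ and $z(1)=q'-q$, we are left with
\[
D_p^2(q')-D_p^2(q)=2g_{P(q)}(P(q),q'-q)+o(h).
\]
This proves (\ref{dD}) at every point of $N$. Both $P$ and $\p_vL$ are locally Lipschitz, so $D_p^2$ is $C^{1,1}$.

Next, $\frac{\dd}{\dd\tau}\gamma_v(e^\tau)=\dot\gamma_{e^\tau v}(1)$ for $v\in N_p$ and $\tau\le0$. Thus the flow of $P$ at time $-t$ is the map $\exp_pv\mapsto\exp_p(e^{-t}v)$. It is a Lipeomorphism onto its image, and it multiplies $D_p^2$ by $e^{-2t}$.

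Finally, $\exp_p$ is differentiable almost everywhere by Rademacher's theorem. If it has differential $J$ at $v\neq 0$, then $Jv=\dot\gamma_v(1)=P(\exp_pv)$. Differentiating the identity $D_p^2\circ\exp_p=2L$ at $v$ in the direction $w$, and using (\ref{dD}), gives $g_{Jv}(Jv,Jw)=g_v(v,w)$. \qed

\end{document}
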